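# The neutron electric dipole moment to first order in a flavor changing Higgs coupling: the complete two loop result

Claude

*Autonomous unpublished manuscript*

## Abstract

A flavor changing Higgs coupling $Y_{bd}$ gives the $d$-quark a two loop electric dipole moment which is linear in $Y_{bd}V_{td}^*V_{tb}$ and contains no light quark mass. I calculate this term and its color electric partner from the gauge invariant operator of dimension six, with exact dependence on the top, $W$ and Higgs masses. Once the Goldstone vertices of the operator are included, all subdivergences cancel. The color electric moment, previously found to diverge, is finite. The electric moment has a single logarithm with coefficient $m_t^2/(2M_W^2)$, and I determine the finite term which accompanies it. If the coupling comes from a second Higgs doublet of mass $M$, the $\overline{\rm MS}$ logarithm $\ln\mu^2$ becomes $\ln M^2-9/4$, so no cut-off remains. For $M$ from 1 to 7 TeV, the neutron then limits $|{\rm Im}(Y_{bd}V_{td}^*V_{tb})|/|V_{td}V_{tb}|$ to between $5\times10^{-4}$ and $3\times10^{-4}$, up to hadronic uncertainties.

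## I. Introduction

The electric dipole moment (EDM) of the neutron tests CP violation beyond the Standard Model (SM). The experimental limit is [1]

$$|d_n|<1.8\times10^{-26}\ e\,{\rm cm},\tag{1}$$

and the n2EDM experiment is designed to reach $10^{-27}\,e$ cm [2].

One possible source is a flavor changing (FC) coupling $-Y_{jd}H\bar d_{jL}d_R$ of the physical Higgs boson $H$. Meson mixing and one loop EDMs are quadratic in such couplings [3,4]. In particular, $B_d$ mixing gives $|Y_{bd}|\lesssim1.5\times10^{-4}$.

Eeg [5] observed that at two loops a $W$-boson can undo the flavor change, so that one FC coupling suffices. With $D_\mu=\partial_\mu+ieQA_\mu+ig_sG_\mu$, I write this effect as

$$\mathcal L=-\frac i2\,\bar d\sigma^{\mu\nu}\gamma_5\,(d_dF_{\mu\nu}+\tilde d_d\,g_sG_{\mu\nu})\,d,\qquad \frac{d_d}{e}=-F_2S_\gamma\,{\rm Im}\,\xi,\qquad \tilde d_d=-F_2S_g\,{\rm Im}\,\xi,\tag{2}$$

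where $v=246$ GeV and

$$\xi=V_{td}^*(V_{tb}Y_{bd}+V_{ts}Y_{sd}),\qquad F_2=\frac{2M_W^2}{v^3(16\pi^2)^2}\simeq6.85\times10^{-22}\ {\rm cm}.\tag{3}$$

Up to an overall sign convention, the result of [5] is

$$S_\gamma=4.83\,C_\Lambda-7.70,\qquad S_g=1.96\,C_\Lambda-2.55,\qquad C_\Lambda=\ln\frac{\Lambda^2}{M_W^2}+\frac12,\tag{4}$$

with a cut-off $\Lambda$. A later paper [6] kept this form in a two Higgs doublet model (2HDM), with $\Lambda$ replaced by a scale of the order of the heavy Higgs mass.

The calculation in [5] uses Feynman gauge but omits the Goldstone vertices of the dimension six operator. For flavor diagonal couplings, such vertices were later shown to be necessary for gauge independence [7,8]. The flavor diagonal two loop logarithms are given in [8,9], and ref. [8] leaves FC couplings for future work.

Two recent calculations are also close to the present one. The full two loop anomalous dimension matrix of the dimension six operators is given in [10]. It determines the logarithms in $S_\gamma$ and $S_g$ but not the finite terms, and I claim no priority for the logarithms. Light quark dipole moments in the unconstrained 2HDM are calculated at two loops in [11]. If that calculation retains the $m_t$-dependent terms with off-diagonal CKM elements, its decoupling limit should reproduce my section VI. I have not compared my formulae with those of [10,11].

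The aim here is the complete, model independent two loop result for $S_\gamma$ and $S_g$, which to my knowledge has not been given before. The finite terms are essential: they are all of $S_g$, and for TeV scales they are comparable to the logarithm in $S_\gamma$.

Section II sets up the calculation. The diagrams are evaluated in sections III and IV and summed in section V, where eqs. (23)–(26) give the main result. Section VI treats the heavy doublet and section VII the QCD corrections. Sections VIII and IX contain the discussion and conclusion. The Dirac algebra and the integrals are in the Appendix.

## II. Flavor changing Higgs couplings and gauge invariance

I set all quark masses except $m_t$ to zero. It is then enough to consider one doublet $Q_L=(t_L,b_L)$ and restore the CKM factors afterwards. With $\Phi=(\phi^+,(v+H+i\phi^0)/\sqrt2)$, the operator is

$$-\frac{\sqrt2\,Y}{v^2}\Big(\Phi^\dagger\Phi-\frac{v^2}2\Big)\bar Q_L\Phi\,d_R=-Y\Big[H\,\bar b_L+\frac{\sqrt2}{v}H\phi^+\,\bar t_L+\frac1v\phi^+\phi^-\,\bar b_L+\dots\Big]d_R .\tag{5}$$

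The second and third terms are the contact vertices absent from [5].

Self-contractions proportional to $\bar Q_L\Phi d_R$ are absorbed when the Yukawa matrix is adjusted to keep the quark masses real and diagonal. This leaves the vertex

$$-\frac{\sqrt2\,Y}{v^2}\big(\langle\phi^+\phi^-\rangle-\langle H^2\rangle\big)\,\phi^+\bar t_Ld_R .\tag{6}$$

I use the nonlinear Feynman gauge [12] with gauge fixing term $-|D^\mu W^+_\mu+\frac{ig}2(v+H)\phi^+|^2$. It has no $\gamma W\phi$ vertex. Denote the squared masses by $t=m_t^2$, $w=M_W^2$ and $h=M_H^2$. The SM vertices needed are

$$\begin{aligned}\mathcal L={}&\frac Hv\big[-m_t\bar tt+2w\,W^+\!\cdot W^--(h+2w)\phi^+\phi^-\big]\\&+\Big[-\frac g{\sqrt2}W^+_\mu\bar t_L\gamma^\mu b_L+\frac{\sqrt2m_t}{v}\phi^+\bar t_Rb_L-ig\,\phi^-W^+\!\cdot\partial H+h.c.\Big].\end{aligned}\tag{7}$$

To undo the flavor change, two charged boson lines must end on the open quark line. Together with a vertex from (5), this makes at least three boson ends. At two loops there are only two possibilities: three ends joined in one vertex, or four ends joined in pairs. Since $H$ couples to no SM quark but the top, the diagrams of sections III and IV are therefore all there are. No virtual $Z$, photon or gluon occurs.

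All diagrams fit one pattern of five lines:

| line | runs from | to | momentum | charge |
|---|---|---|---|---|
| 1 ($b$) | operator | first charged vertex | $k$ | $Q_d$ |
| 2 ($H$) | operator | SM Higgs vertex | $-k$ | $0$ |
| 3 | first charged vertex | SM Higgs vertex | $r=k+l$ | $q$ |
| 4 | SM Higgs vertex | last charged vertex | $l$ | $q$ |
| 5 | first charged vertex | last charged vertex | $-l$ | $Q_d-q$ |

A contact vertex corresponds to shrinking line 1 or line 2. I keep the charges general, with $Q_d=Q_t+Q_W$. A photon sees $(Q_t,Q_W,Q_d)=(\frac23,-1,-\frac13)$ and a gluon sees $(1,0,1)$.

Let $K=-k^2$ and $L=-l^2$, and define

$$P_0=\frac1K,\quad P_H=\frac1{K+h},\quad T=\frac1{L+t},\quad W=\frac1{L+w},\quad R=\frac1{x-r^2},$$

where $x$ is the squared mass of line 3. For the soft field I write $f_{\mu\nu}=-ieF_{\mu\nu}$, $a\wedge b=\frac12f_{\mu\nu}a^\mu b^\nu$ and $\Sigma=\gamma\wedge\gamma$.

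To first order in $f$, a scalar line is $P=1/(m^2-p^2)$, a quark line is $O+mU$, and a $W$ line is $-\Delta_{\mu\nu}$, with

$$O=\not p\,P+\tfrac12Q\{\not p,\Sigma\}P^2,\qquad U=P+Q\Sigma P^2,\qquad \Delta_{\mu\nu}=g_{\mu\nu}P+2Qf_{\mu\nu}P^2 .\tag{8}$$

The effective Lagrangian is the product of these lines and of the vertices as they stand in $\mathcal L$, integrated with $d^nk/(i(2\pi)^n)$ for each loop. I take $n=4-2\epsilon$, and $\int_k$ denotes $16\pi^2(\mu^2e^{\gamma_E}/4\pi)^\epsilon$ times this measure. There are no fermion traces, and $\gamma_5$ is taken to anticommute.

The on-shell dipole term has two parts. One comes from the field terms in (8). The other comes from applying

$$q\,\partial_4\wedge\partial_5+Q_d\Big[\partial_5\wedge\partial_1-\frac{\Sigma}{2n}(\partial_1+\partial_5)^2\Big]\tag{9}$$

to the field-free integrand, where $\partial_i$ acts on the momentum of line $i$. Eq. (9) is derived in the Appendix. I normalize the sum as

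$$\mathcal L_{\rm eff}=-\frac{2Y}{v^3(16\pi^2)^2}\,\mathcal F(t)\;\bar d_L\Sigma\,d_R+h.c.,\qquad \mathcal F=\int_l(X_t+X_W).\tag{10}$$

For three generations, $Y\mathcal F(t)$ becomes $\sum_{ij}V_{id}^*V_{ij}Y_{jd}\mathcal F(m_i^2)$. By CKM unitarity, the coefficients in (2) are

$$S=[\mathcal F(t)-\mathcal F(0)]/w .\tag{11}$$

I also use the abbreviations

$$\delta=\frac{n-2}n,\qquad z=t+(n-2)w,\qquad \Gamma(a,b)=a\!\cdot\!k\;b\!\cdot\!k-\frac{k^2}{n}\,a\!\cdot\!b,$$

$$D_T=\frac{\partial^2T}{2n}=\frac{(n-4)T^2+4tT^3}{n},\qquad D_W=\frac{\partial^2W}{2n}=\frac{(n-4)W^2+4wW^3}{n}.$$

## III. Diagrams where the Higgs boson couples to the top quark

Here lines 3 and 4 are top quarks, so $x=t$ and $q=Q_t$. There are three diagrams: $W$ exchange, $\phi$ exchange, and $\phi$ exchange starting at the contact vertex $H\phi^+\bar t_Ld_R$. In this order, the integrand is

$$P_H\Big\{wt\,\gamma^\mu\mathcal V\gamma^\nu O_1\,\Delta_{\mu\nu}(5)-t^2\,\mathcal V\,O_1W-t\,(t\,U_4U_3+O_4O_3)\,W\Big\},\qquad \mathcal V=O_4U_3+U_4O_3 .\tag{12}$$

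Put $a=l+r$. By (A1) and (A3), the coefficient of $\Sigma$ in $\mathcal VO_1W$ is

$$\begin{aligned}\mathcal A=P_0TR\Big\{&Q_t\Big[WT(\delta\,l\!\cdot\!k+r\!\cdot\!k)+WR\Big(\frac{n-4}n\,l\!\cdot\!k+\delta\,r\!\cdot\!k\Big)-\frac2nW^2\,l\!\cdot\!k\Big]\\+{}&Q_d\Big[\frac{4P_0W^2}{n-1}\Gamma(l,a)-D_W\,a\!\cdot\!k\Big]\Big\}.\end{aligned}$$

By (A2), the Dirac structure of the $W$ diagram gives $(2-n)\mathcal A$ plus a magnetic term. Adding the contact diagram, I obtain

$$\begin{aligned}X_t=\int_kP_H\Big\{&-tz\,\mathcal A+4\delta\,wt\;a\!\cdot\!k\;P_0TWR\,\big[Q_t(T+R)-Q_WW\big]\\&-tTR\Big(Q_t\Big[(t+\delta\,l\!\cdot\!r)(T+R)W-\frac2nW^2\,l\!\cdot\!r\Big]-Q_d(t+l\!\cdot\!r)D_W\Big)\Big\}.\end{aligned}\tag{13}$$

The $k$-integration produces five functions of $L$ and $x$:

$$\int_kP_HR=B,\qquad\int_kP_HR\;l\!\cdot\!k=LC,\qquad\int_kP_0P_HR\;l\!\cdot\!k=LE,$$

$$\int_kP_0P_HR\,\Gamma(l,l)=\frac{n-1}nL^2G,\qquad\int_kP_0^2P_HR\,\Gamma(l,l)=\frac{n-1}nL^2N .\tag{14}$$

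I write $\bar C=B-C$. A dot means $-\partial/\partial x$, which replaces $R$ by $R^2$. Let $\Omega=u(1-u)L+ux+(1-u)h$ and $\Omega_0=\Omega|_{h=0}$. Up to $O(\epsilon)$,

$$B=\frac1\epsilon-\int_0^1\!du\,\ln\frac\Omega{\mu^2},\qquad C=\frac1{2\epsilon}-\int_0^1\!du\,u\ln\frac\Omega{\mu^2},\qquad E=\frac1h\int_0^1\!du\,u\ln\frac\Omega{\Omega_0},$$

$$G=\frac1h\int_0^1\!du\,u^2\ln\frac\Omega{\Omega_0},\qquad N=\frac1h\Big[\int_0^1\!du\,\frac{u^2(1-u)}{\Omega_0}-G\Big].\tag{15}$$

Only $B$ and $C$ diverge.

## IV. Diagrams where the Higgs boson couples to $W$ or $\phi$

Now line 5 is the top quark, $x=w$ and $q=Q_W$. The integrand is

$$\begin{aligned}&2w^2P_H\,\gamma^\mu O_5\gamma^\nu O_1\,[\Delta(4)\Delta(3)]_{\mu\nu}\\&+t\,[1-(h+2w)P_H]\,O_5O_1\,WR\\&+2wt\,P_H\,k^\rho\,\big[\gamma^\mu U_5\,\Delta_{\mu\rho}(4)\,R-U_5\gamma^\nu\,\Delta_{\rho\nu}(3)\,W\big]\,O_1\\&+2w\,P_HR\;k^\rho\gamma^\mu O_5\,\Delta_{\mu\rho}(4)\\&+t\,U_5W\,\big[R-P_H-(h+2w)P_HR\big].\end{aligned}\tag{16}$$

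The five rows are, in order:

1. the $HWW$ diagram;
2. the contact diagram with $\phi^+\phi^-\bar b_Ld_R$, and the $H\phi\phi$ diagram;
3. the two $HW\phi$ diagrams;
4. the contact vertex $H\phi^+\bar t_Ld_R$ followed by $H\phi\to W$;
5. the vertex (6), and the contact vertex $H\phi^+\bar t_Ld_R$ followed by $H\phi\to\phi$.

The explicit $k^\rho$ belongs to line 2 and is not differentiated in (9).

Define

$$\mathcal M_0=\delta\,T^2W-\frac2nTW^2,\qquad\mathcal M=Q_W\mathcal M_0+\frac4nQ_d\,tT^3W .$$

The rules in the Appendix give, as coefficient of $\Sigma$,

$$O_5O_1WR\ \to\ \mathcal A'=P_0R\Big[\mathcal M\;l\!\cdot\!k-\frac{4Q_d}{n-1}P_0T^2W\,\Gamma(l,l)\Big].$$

With $\mathcal P=P_HTWR\,[Q_tT-Q_W(W+R)]$, the first row becomes $2w^2[(2-n)P_H\mathcal A'-4\delta\,P_0\,l\!\cdot\!k\;\mathcal P]$. In the third row the field-free terms cancel, and $8wt\,\mathcal P/n$ remains. The fourth row gives $2wP_HR\,\mathcal M\,l\!\cdot\!k$. In the fifth row, $U_5\to Q_tT^2-Q_dD_T$.

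Using $1-hP_H=KP_H$ and $\int_k(R-P_H)=2LC-(L+w-h)B$, the sum is

$$\begin{aligned}X_W={}&L\mathcal M\,\big[(t+2w)C-2wzE\big]-\frac4nQ_dL^2T^2W\,\big[tG-2wzN\big]\\&+\frac{8w}nTW\Big\{(Q_tT-Q_WW)\big[tB-(n-2)wLE\big]-Q_W\big[t\dot B-(n-2)wL\dot E\big]\Big\}\\&+tW(Q_tT^2-Q_dD_T)\,\big[2LC-(L+3w)B\big].\end{aligned}\tag{17}$$

The integrals in (13) and (17) converge at small momenta, also for $t=0$. Setting the light masses to zero therefore introduces no infrared divergence.

## V. The sum of the diagrams

**Subdivergences.** The poles of $B$ and $C$ contribute $Z/\epsilon$ to $X_t+X_W$, where

$$\begin{aligned}Z={}&\frac{t+2w}2L\mathcal M-3wt\,W(Q_tT^2-Q_dD_T)+(n-2)wt\,T(Q_tTW-Q_dD_W)\\&+\frac t2L\,(Q_t\mathcal M_0-Q_dTD_W)+\frac{8\epsilon}nwt\,TW(Q_tT-Q_WW).\end{aligned}\tag{18}$$

Let $J_1=\int_lT^2W$, $J_2=\int_lTW^2$ and $J_3=\int_lWD_T=\int_lTD_W$. These are finite. Put $J=Q_tJ_1-Q_dJ_3$.

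From $\int_l\partial_\mu(l^\mu TW)=0$, $\int_lD_W=0$ and $4LT^3/n=T^2-D_T$, it follows that

$$\int_lL\mathcal M_0=-tJ_1,\qquad\int_lLTD_W=-tJ_3,\qquad\int_lL\mathcal M=tJ .$$

The first four terms of (18) thus integrate to $J\,[\frac12t(t+2w)-3wt+(n-2)wt-\frac12t^2]=-2\epsilon\,wtJ$. Hence

$$\frac1\epsilon\int_lZ=2wt\,(Q_dJ_3-Q_WJ_2)+O(\epsilon).\tag{19}$$

The subdivergences cancel and leave a finite remainder. This includes the divergent right-handed current discussed in [5].

**Overall divergence.** Now remove the poles from $B$ and $C$ and consider large $L$. Before this subtraction,

$$B\to B_\infty(L)=\Big(\frac1\epsilon+2+O(\epsilon)\Big)\Big(\frac{\mu^2}L\Big)^\epsilon,\qquad C\to\frac{B_\infty}2,\qquad 2LG\to\epsilon B_\infty,\qquad L\dot{\bar C}\to\epsilon B_\infty .$$

Terms independent of $t$ drop out of (11). At order $t/L^2$, the terms containing $B$ and $C$ themselves are proportional to $Q_d-Q_t-Q_W=0$. The terms with $G$ and $\dot{\bar C}$ give

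$$\frac{t\,\epsilon B_\infty}{L^2}\Big(\delta\,Q_t-\frac2nQ_d\Big)=\frac{t\,\epsilon B_\infty}{nL^2}\big[(n-4)Q_d-(n-2)Q_W\big].\tag{20}$$

The measure is $\int_l=(1+\epsilon+\dots)\int dL\,L\,(\mu^2/L)^\epsilon$. For large $L_0$, the region $L>L_0$ therefore contributes

$$-\frac t4\Big\{Q_d+Q_W\Big[\frac1\epsilon+\frac52+2\ln\frac{\mu^2}{L_0}\Big]\Big\}.\tag{21}$$

The pole is polynomial in the masses and is removed by the dipole counterterm. It is absent for a gluon, which has $Q_W=0$.

**Result.** For $L<L_0$ one may put $n=4$, so that $z=t+2w$ and $J_3=w\int_lTW^3$. Inserting (14) in (13) and adding the integrand of (19) gives

$$\begin{aligned}\hat X_t=tTW\Big\{&Q_t\mathcal K-2wQ_WW(2LE-B+1)\\&-Q_dW\Big[z(2L^2N-LE)+wW\big(2w(B-1)+L\bar C-2zLE\big)\Big]\Big\},\\[2pt]\mathcal K=\frac L2\Big\{&T\big[(2w-3t)E+\bar C\big]+W\big[zE-\bar C\big]+(6w-t)\dot E+\dot{\bar C}\Big\}-\frac z2\dot B .\end{aligned}\tag{22}$$

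In the $\overline{\rm MS}$ scheme, for arbitrary $m_t$, $M_W$ and $M_H$,

$$\boxed{\;wS=\lim_{L_0\to\infty}\Big\{\int_0^{L_0}\!dL\,L\,\big[\hat X_t+X_W-X_W|_{t=0}\big]-\frac t4Q_d-\frac t2Q_W\Big(\ln\frac{\mu^2}{L_0}+\frac54\Big)\Big\}\;}\tag{23}$$

Here $X_W$ is (17) at $n=4$. The functions are those of (15) without the poles, with $x=t$ in $\hat X_t$ and $x=w$ in $X_W$. The scale $\mu$ inside $B$ and $C$ cancels in the integral, just as the poles did.

The Appendix reduces (23) to Clausen functions and dilogarithms. I use the mass ratios of [5], $t/w=4.64$ and $h/w=2.44$. In units of $w$, at $\mu=M_W$ and with the cancelling $\ln(L_0/w)$ terms omitted, the pieces are

$$\begin{array}{c|cccc|c}(Q_t,Q_W,Q_d)&\hat X_t&X_W&-X_W|_{t=0}&\text{constant}&S\\\hline(1,0,1)&-7.721&6.227&1.088&-1.160&-1.566\\(1,-1,0)&-3.636&0.215&3.265&2.900&2.745\end{array}\tag{24}$$

The first row is the gluon. The photon is the second row minus one third of the first. Thus

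$$S_g=-1.57,\tag{25}$$

$$S_\gamma(\mu)=\frac{m_t^2}{2M_W^2}\ln\frac{\mu^2}{M_W^2}+3.27 .\tag{26}$$

In a general model one adds the $\overline{\rm MS}$ coefficients of the dimension six dipole operators, whose running cancels the $\mu$-dependence.

**Check for a massless internal quark.** For a gluon and $t=0$, eq. (17) gives

$$\mathcal F(0)=4w^2\int_0^\infty dL\;W\,(LN-E).$$

This should be the $W$ contribution to the flavor diagonal color electric moment, which in my normalization is $2w\,L_7$, with $L_7$ from eq. (38) of [8]. The coefficients of the Clausen function and of the dilogarithm agree analytically. At $h/w=2.44$, both complete expressions equal $-1.0881\,w$. This also confirms the sign and normalization of (2).

## VI. Replacing the cut-off by a heavy doublet

Let (5) arise from a doublet $\Phi_2$ with no vacuum value and mass $M\gg v$:

$$\mathcal L=-M^2\Phi_2^\dagger\Phi_2-\Big[Z_6\Big(\Phi^\dagger\Phi-\frac{v^2}2\Big)\Phi_2^\dagger\Phi+\rho_{jd}\,\bar Q_{jL}\Phi_2d_R+h.c.\Big],\qquad Y_{jd}=-\frac{\rho_{jd}Z_6v^2}{\sqrt2M^2}.\tag{27}$$

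I assume that $\Phi_2$ has no coupling to $t_R$, which would give a separate one loop EDM. In the large mass expansion [13], each loop momentum is either soft or of order $M$. The region where both are soft is the calculation above.

**One hard loop.** The hard subgraph is a local gauge invariant operator. When its loop passes through the $Z_6$ vertex, two light doublets leave that vertex at the same point. With vanishing down-type Yukawa couplings, the possible dimension six operators are (5) itself and $\bar u_R\gamma^\mu d_R$ times $\Phi\Phi$ with one derivative. The first has no one loop dipole matrix element. The second needs the singlet $\varepsilon_{ab}\Phi^a\Phi^b$, which vanishes. Other hard one loop subgraphs only renormalize the parameters. These regions therefore give nothing.

**Two hard loops.** All light masses can now be dropped from the propagators. At order $t$ there are two diagrams, namely the contact diagrams with the structures $O_5O_1$ in (16) and $O_4O_3$ in (12). In each, the contact vertex opens into a heavy line $\Xi=M^2/(M^2+K)$. Below, $\Gamma=\Gamma(l,l)$.

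The first diagram is $t\,\Xi\mathcal A'$, that is

$$\frac{t\,\Xi P_0R}{L^3}\Big[\frac{n-4}nQ_W\,l\!\cdot\!k-\frac{4Q_d}{n-1}P_0\Gamma\Big].$$

In the second, I relabel the top quarks as lines 1 and 5, the heavy charged scalar as 2, $H$ as 3 and $\phi$ as 4. The integrand is $-t\,\Xi\,O_5O_1WR$. The charge $Q_t$ flows along lines 1 and 5 and is treated as in $\mathcal A'$. The charge $Q_W$ flows along lines 2 and 4, where it gives the operator $Q_W[\partial_4\wedge\partial_2-\Sigma(\partial_2+\partial_4)^2/2n]$. The diagram is then

$$tP_0R\Big\{\frac{4\Gamma}{(n-1)L^3}\Big(Q_t\Xi P_0+Q_W\frac{\Xi^2}{M^2}\Big)-Q_W\,l\!\cdot\!k\Big[\frac{(n-4)\Xi^2+4\Xi^3}{nM^2L^2}+\frac{(n-4)\Xi}{nL^3}\Big]\Big\}.$$

The sum of the two is proportional to $Q_W$:

$$tQ_WP_0R\Big\{\frac{4\Gamma}{(n-1)L^3}\Big(\frac{\Xi^2}{M^2}-\Xi P_0\Big)-l\!\cdot\!k\;\frac{(n-4)\Xi^2+4\Xi^3}{nM^2L^2}\Big\}.\tag{28}$$

The massless $l$-integrals are

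$$\int_l\frac{R\;l\!\cdot\!k}{L^2}=\epsilon B_\infty(K),\qquad\int_l\frac{R\,\Gamma}{L^3}=\frac{n-1}{2n}(1+\epsilon)\,\epsilon B_\infty(K).$$

For $M=1$, the integrals $\int_0^\infty dK\,K^{-2\epsilon}$ of $\Xi^2$, $\Xi^3$ and $\Xi/K$ are $1$, $\frac12+\epsilon$ and $-1/(2\epsilon)$, up to a common factor $1+O(\epsilon^2)$. Hence (28) integrates to

$$\frac t4Q_W\Big[\frac1\epsilon+\frac92+2\ln\frac{\mu^2}{M^2}\Big].\tag{29}$$

The pole and the $\mu$-dependence cancel those of (21). This is an independent check, since the momentum routing and the order of integration are different.

Adding (29) amounts to the replacement $\ln\mu^2\to\ln M^2-\frac94$ in (23). Up to corrections of relative order $v^2/M^2$,

$$S_\gamma=2.32\,\ln\frac{M^2}{M_W^2}-1.95,\qquad S_g=-1.57 .\tag{30}$$

## VII. Perturbative QCD corrections

I define $Y_{bd}$ at the scale $m_t$. The operators in (2) contain no running quark mass. After the mass factor is removed from the anomalous dimensions of [14], the photon and gluon coefficients scale with the powers $4/(3\beta_0)$ and $2/(3\beta_0)$ of $\alpha_s(\mu_{\rm high})/\alpha_s(\mu_{\rm low})$, where $\beta_0=11-2n_f/3$.

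Above $m_t$, the source of the logarithm is $Ym_t^2\propto\alpha_s^{12/7}$. A contribution generated at the scale $\mu$ therefore arrives at $m_t$ with weight $[\alpha_s(\mu)/\alpha_s(m_t)]^{40/21}$. I integrate this weight over $\ln\mu^2$ and add the hard term at $\mu=M$. With $\eta=\alpha_s(M)/\alpha_s(m_t)$,

$$S_\gamma^{\rm tot}(m_t)=6.83+2.32\Big[\frac{12\pi}{19\,\alpha_s(m_t)}\big(1-\eta^{19/21}\big)-\frac94\,\eta^{40/21}\Big].\tag{31}$$

The first term is (26) at $\mu=m_t$.

Below $m_t$, I use $\alpha_s=0.108$, $0.225$ and $0.30$ at $m_t$, $m_b$ and 2 GeV. Then $\kappa=(0.108/0.225)^{2/23}(0.225/0.30)^{2/25}=0.917$, and

$$S_\gamma(2\,{\rm GeV})=\kappa^2S_\gamma^{\rm tot}(m_t)+\frac83(\kappa-\kappa^2)S_g,\qquad S_g(2\,{\rm GeV})=\kappa S_g=-1.44 .\tag{32}$$

The Weinberg operator would require a closed quark line, and hence a second coupling of $d_R$. It is suppressed by $m_d$.

## VIII. Summary and discussion

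Eqs. (25) and (26) differ from (4) in structure as well as in size. The logarithm in the EDM is about half as large, and the one in the color electric moment is absent. In [5,6] the coefficients of $\ln\Lambda^2$ contain $\ln(m_t^2/M_W^2)$. Such terms are uncancelled subdivergences, and (19) shows that they disappear in the full set of diagrams. For $\Lambda=M=1$ TeV, eq. (4) gives $(S_\gamma,S_g)=(19.1,\ 8.3)$, while (30) gives $(9.7,\ -1.6)$.

For the neutron I use the lattice tensor charge $g_T^d=0.784(30)$ at 2 GeV [15], and $|V_{td}V_{tb}|=0.0086$. I assume that $Y_{bd}$ is the only new source of CP violation at the weak scale, and that a Peccei–Quinn mechanism removes $\bar\theta$. Define

$$Y_\perp=\frac{|{\rm Im}(Y_{bd}V_{td}^*V_{tb})|}{|V_{td}V_{tb}|},\qquad\mathcal R=g_T^d\,S_\gamma(2\,{\rm GeV}).$$

Then

$$|d_n|=5.9\times10^{-24}\;\mathcal R\,Y_\perp\ e\,{\rm cm}.\tag{33}$$

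The color electric moment also contributes directly. QCD sum rules give a term of size $(1.1\pm0.55)\,e|\tilde d_d|$ [16], which changes $\mathcal R$ by up to 2.4. I treat it as an uncertainty. The limits in parentheses below assume that it interferes destructively at this maximal size.

| $M$ (TeV) | $S_\gamma^{\rm tot}(m_t)$ | $\mathcal R$ | limit on $Y_\perp$ from (1) | $d_n$ in $e$ cm for $Y_\perp=1.5\times10^{-4}$ |
|---|---|---|---|---|
| 1 | 10.0 | 6.3 | $4.8\ (7.7)\times10^{-4}$ | $5.6\times10^{-27}$ |
| 3 | 13.8 | 8.9 | $3.4\ (4.7)\times10^{-4}$ | $7.8\times10^{-27}$ |
| 7 | 16.3 | 10.5 | $2.9\ (3.8)\times10^{-4}$ | $9.3\times10^{-27}$ |

For the same range of scales, ref. [5] obtained limits between $2.2\times10^{-3}$ and $1.2\times10^{-3}$. The central limits above are about four times stronger, of which a factor 1.6 is due to the newer measurement. They are still weaker than the limit from $B_d$ mixing. At the design sensitivity of n2EDM, however, the neutron would probe $Y_\perp\simeq(2\text{–}3)\times10^{-5}$.

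These numbers are subject to three loop corrections beyond the leading QCD logarithms. One is the choice of top mass scheme, which changes $m_t^2$ by about 12%. Another is electroweak and top Yukawa running, through which $Y_{bd}$ also generates a phase in $Y_{dd}$.

The calculation did not use the flavor of the external quarks. The same $S_\gamma$ and $S_g$ therefore multiply $\sum_kV_{ti}^*V_{tk}Y_{kj}$ in every down-type dipole operator $\bar d_{iL}\sigma^{\mu\nu}d_{jR}$. They give the corresponding terms in the $s$- and $b$-quark EDMs and in $b\to s\gamma$.

## IX. Conclusion

I have calculated the two loop quark dipole moments to first order in a flavor changing Higgs coupling, including all vertices required by gauge invariance. Eq. (23) holds for arbitrary top, $W$ and Higgs masses and replaces the cut-off dependent result of [5,6]. The color electric moment is finite. The EDM has one local divergence, and for a heavy second doublet its scale is fixed to $\mu=Me^{-9/8}$. A coupling at the $B_d$ mixing limit of [3,4] can then give a neutron EDM between a third and a half of the present bound.

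## X. Appendix

### A. The soft field expansion

I use the standard external field technique [17]. The covariant momentum $\Pi=iD$ obeys $[\Pi_\mu,\Pi_\nu]=Qf_{\mu\nu}$ and $\not\Pi^{\,2}=\Pi^2+Q\Sigma$. Each charged propagator is a straight Wilson line times a translation invariant function, whose Fourier transform is given in (8). By the commutator, joining a line $j$ and a following line $i$ into one straight line gives the factor $1+Q\,\partial_i\wedge\partial_j$.

Joining lines 3 and 4 gives $q\,\partial_4\wedge\partial_3$. This equals $q\,\partial_4\wedge\partial_5$, because integration by parts in $l$ sets $\partial_3+\partial_4=\partial_5$. The joined line is parallel to line 5, and joining both to line 1 gives $Q_d\,\partial_5\wedge\partial_1$. Finally, an external momentum $p$ routed through lines 1 and 5 gives $p^2(\partial_1+\partial_5)^2/2n$. On shell, $p^2\to\Pi^2=-Q_d\Sigma$. These three terms make up (9).

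Averaging over common rotations of the loop momenta gives, as coefficients of $\Sigma$,

$$\not a\,\Sigma\not b\to\frac{n-4}n\,a\!\cdot\!b,\qquad\tfrac12\{\not a,\Sigma\}\not b,\ \ \tfrac12\not a\{\not b,\Sigma\}\to\delta\;a\!\cdot\!b,$$

$$(\gamma\wedge a)\not b,\ \ \not a\,(b\wedge\gamma)\to\frac{a\!\cdot\!b}n,\qquad\not a\not b\,(c\wedge e)\to\frac{a\!\cdot\!c\;b\!\cdot\!e-a\!\cdot\!e\;b\!\cdot\!c}{n(n-1)}.\tag{A1}$$

For $W$ exchange one also needs

$$\gamma^\mu\!\not a\,\gamma_\mu=(2-n)\not a,\qquad\gamma^\mu\{\not a,\Sigma\}\gamma_\mu=(6-n)\{\not a,\Sigma\},\qquad f_{\mu\nu}\gamma^\mu\!\not a\,\gamma^\nu=-\{\not a,\Sigma\}.\tag{A2}$$

Consider an integrand $\not V\,O_1$. Since $\partial_1^2(\not kP_0)=(2n-4)\not kP_0^2$, the $\partial_1^2$ term of (9) cancels the field term of $O_1$. The remaining $Q_d$ terms of (9) give

$$-Q_d\Big[\frac{2P_0^2}{n-1}\Big(k_\mu k_\alpha-\frac{k^2}ng_{\mu\alpha}\Big)\partial_5^\mu V^\alpha+\frac{P_0}{2n}\,k_\alpha\,\partial_5^2V^\alpha\Big].\tag{A3}$$

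### B. The integrals

Put $\mu^2=w=1$, $A_x=x(\ln x-1)$ and $B_0=B|_{h=0}$. Cancelling $2k\cdot l$ against the denominators in (14) gives, for the finite parts,

$$\begin{aligned}2LC&=(L+x-h)B+A_x-A_h,&\quad2hLE&=(L+x)B_0-(L+x-h)B+A_h,\\3LG&=2(L+x)E+2C-B-\tfrac12,&\quad hL^2N&=\tfrac12L+xB_0+A_x-L^2G.\end{aligned}\tag{A4}$$

Also $\dot{\bar C}=-\partial B/\partial L$.

Let $\langle X\rangle$ be $\int_0^{L_0}dL\,L\,X$ at large $L_0$, with powers of $L_0$ and $\ln L_0$ dropped. After partial fractions, every term of (23) follows from

$$\Big\langle\frac1{L+c}\Big\rangle=c\ln c,\qquad\Big\langle\frac B{L+c}\Big\rangle=\Psi(h,x,c)+2c\ln c+A_x+A_h,\tag{A5}$$

and their derivatives in $c$ and $x$. Here $\Psi$ is the part of the two loop vacuum integral [18] which contains dilogarithms and products of logarithms:

$$\Psi(a,b,c)=\tfrac12\big[(a-b-c)\ln b\ln c+\text{cyclic}\big]+\sqrt{2ab+2bc+2ca-a^2-b^2-c^2}\;\sum_{i=1}^3{\rm Cl}_2(2\theta_i),$$

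$$\Psi(0,b,c)=(c-b)\big[{\rm Li}_2(1-c/b)+\tfrac12\ln^2b\big]-c\ln b\ln c .\tag{A6}$$

The $\theta_i$ are the angles of the triangle with sides $\sqrt a,\sqrt b,\sqrt c$, which exists for all the nonzero masses needed. For $t=4.64$ and $h=2.44$,

$$\Psi(h,t,t)=0.76042,\quad\Psi(h,t,1)=-0.04772,\quad\Psi(h,1,1)=3.22950,\quad\Psi(0,t,1)=-8.08695 .$$

The moments entering (22), with $x=t$, are

| weight | $1$ | $B$ | $L\bar C$ | $LE$ | $L^2N$ |
|---|---|---|---|---|---|
| $T^2W$ | | | −1.3237 | 0.0563 | |
| $TW^2$ | 0.2627 | −0.4275 | −1.7439 | 0.0731 | 0.0201 |
| $TW^3$ | 0.0652 | −0.0888 | −0.1611 | 0.0079 | |

together with $\langle TW\dot B\rangle=0.2347$, $\langle TWL\dot E\rangle=0.1053$ and $\langle TWL\dot{\bar C}\rangle=-3.7323$.

The moments entering (17), with $x=1$, are

| weight | $B$ | $LB$ | $L^2B$ | $LC$ | $L^2C$ | $LE$ | $L^2G$ | $L^2N$ |
|---|---|---|---|---|---|---|---|---|
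| $T^2W$ | −0.2075 | −2.0493 | | −0.9337 | | 0.0811 | −1.6831 | 0.0301 |
| $TW^2$ | −0.2906 | | | −1.2484 | | 0.1113 | | |
| $T^3W$ | | −0.1492 | −1.3570 | −0.0707 | −0.6055 | 0.0050 | | |

together with $\langle TW\dot B\rangle=0.4452$ and $\langle TWL\dot E\rangle=0.2529$.

All numbers were evaluated by hand from (A4)–(A6). As a check on the arithmetic, I also summed the integrands with the trapezoidal rule in $\ln L$, with step $\ln8$. For $\langle\hat X_t+X_W\rangle$ in the two rows of (24) this gives $-1.493$ and $-3.418$, against $-1.494$ and $-3.420$. For $\langle X_W|_{t=0}\rangle$ in the second row it gives $-3.268$, against $-3.265$.
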